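\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Sharp codegree thresholds for the tetrahedron\\ in 3-graphs with simple links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czygrinow and Nagle conjectured that minimum codegree $(1/2+o(1))n$ forces a tetrahedron in an $n$-vertex $3$-graph. We prove this for every $3$-graph that can be dismantled by repeatedly deleting a vertex whose link has VC-dimension $o(\log n)$. This class contains their construction, so the constant $1/2$ is sharp. When all links have bounded VC-dimension, we show that the threshold drops to exactly $3/7$, and that the extremal $3$-graph is essentially unique. We also prove the conjecture, with no error term, for all large $3$-graphs within edit distance $n^3/500$ of a blow-up. The conjecture in full remains open.
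\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $H$ be a $3$-uniform hypergraph, or $3$-graph, with vertex set $V$. We write $N(xy)$ for the set of vertices $z$ with $xyz\in E(H)$, and put $N(xx)=\emptyset$. The \emph{minimum codegree} $\delta_2(H)$ is the least size of $N(xy)$ over distinct $x,y$. Following Mubayi and Zhao~\cite{MZ}, the \emph{codegree Tur\'an density} $\gamma(F)$ of a $3$-graph $F$ is the limit of $\max\delta_2(H)/n$, the maximum being over $F$-free $3$-graphs $H$ on $n$ vertices.

The central open case is the \emph{tetrahedron} $K_4^{(3)}$, for which Czygrinow and Nagle~\cite{CN} conjectured that $\gamma(K_4^{(3)})=1/2$. Their lower bound comes from a construction that goes back to R\"odl~\cite{Rodl}. Colour the pairs of $\{1,\dots,n\}$ red and blue at random, and make $i<j<k$ an edge when $ij$ and $ik$ have different colours. The resulting $3$-graph $R_n$ is tetrahedron-free, and with high probability $\delta_2(R_n)=(1/2-o(1))n$. Falgas-Ravry~\cite{FR} gave further constructions attaining $1/2$. The best upper bound known, $0.529$, was obtained with flag algebras by Balogh, Clemen and Lidick\'y~\cite{BCL}.

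Two neighbouring problems have seen recent progress. The tetrahedron is the shortest of the \emph{zycles} $Z_\ell$ studied by Piga and Sch\"ulke~\cite{PS}, and Wang~\cite{Wang} showed that $\gamma(Z_\ell)=1/3$ for even $\ell\ge8$ not divisible by three. Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KKLLSW} and Buci\'c~\cite{Bucic} gave computer-assisted proofs that the uniform Tur\'an density of the tetrahedron is $1/2$. This concerns $3$-graphs that are dense on every large vertex set, a property that a codegree condition does not provide.

In this paper, we prove the Czygrinow--Nagle conjecture under hypotheses on the links. The \emph{link} $L(x)$ is the graph on $V$ whose edges are the pairs $yz$ with $xyz\in E(H)$. Its \emph{VC-dimension} is the largest size of a set $S\subseteq V$ all of whose subsets have the form $S\cap N(xy)$ with $y\in V$. The \emph{VC-degeneracy} of $H$ is the least $k$ for which the vertices can be ordered $v_1,\dots,v_n$ so that, for each $i$, the link of $v_i$ in $H[\{v_i,\dots,v_n\}]$ has VC-dimension at most $k$. Every $n$-vertex $3$-graph has VC-degeneracy at most $\log_2n$.

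\begin{theorem}\label{thm:half}
For every $\varepsilon>0$ there is $c>0$ such that the following holds for large $n$. Every $n$-vertex $3$-graph with minimum codegree at least $(1/2+\varepsilon)n$ and VC-degeneracy at most $c\log n$ contains a tetrahedron.
\end{theorem}

The constant $1/2$ is best possible. Indeed, in $R_n$ each vertex has a complete bipartite link on the later vertices, so the VC-degeneracy of $R_n$ is at most one.

The full link of a typical vertex of $R_n$ is partly random. By contrast, all links have bounded VC-dimension in blow-ups of a fixed pattern, such as Tur\'an's construction, and in $3$-graphs defined by a fixed system of polynomial inequalities. Our second result shows that no construction of this kind comes close to $1/2$.

The \emph{Paley tournament} on $\mathbb Z_7$ has an arc $i\to j$ whenever $j-i\in\{1,2,4\}$. Split $n$ vertices as evenly as possible into parts $V_0,\dots,V_6$. Let $B_n$ have as edges
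\begin{itemize}
\item the triples with two vertices in $V_i$ and one in $V_j$, where $i\to j$;
\item the triples meeting each of $V_i,V_j,V_\ell$, where $i\to j\to\ell\to i$.
\end{itemize}
This is an instance of Fon-Der-Flaass's construction~\cite{FdF} of tetrahedron-free $3$-graphs from oriented graphs; see also Razborov~\cite{Razborov}.

\begin{theorem}\label{thm:paley}
Fix $k\ge3$, and consider the tetrahedron-free $n$-vertex $3$-graphs all of whose links have VC-dimension at most $k$. Their largest minimum codegree is $(3/7+o(1))n$. Moreover, any such $3$-graph with minimum codegree $(3/7-o(1))n$ can be made isomorphic to $B_n$ by adding and deleting $o(n^3)$ edges.
\end{theorem}

The inequality behind Theorem~\ref{thm:paley} has enough room to give the conjecture in an explicit neighbourhood of all blow-ups, with no assumption on VC-dimension.

\begin{theorem}\label{thm:near}
Let $H$ be an $n$-vertex $3$-graph with $\delta_2(H)\ge n/2$. Suppose that some permutation $\pi$ of $V$ without fixed points satisfies
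\[
\sum_{x\in V}|L(x)\sd L(\pi(x))|\le \frac{n^3}{80}.
\]
Then $H$ contains a tetrahedron.
\end{theorem}

Call a $3$-graph a \emph{blow-up} if its vertices fall into classes of size at least two such that swapping two vertices of a class is an automorphism. The number of classes is unrestricted. If $H$ differs from a blow-up in $m$ triples and $\pi$ preserves the classes, then the sum above is at most $6m+2n^2$. So Theorem~\ref{thm:near} applies whenever $m\le n^3/500$ and $n\ge4000$.

We do not settle the conjecture in general, and we do not improve the bound $0.529$ for arbitrary $3$-graphs.

\paragraph{Our approach.}
For Theorem~\ref{thm:half}, we find vertices $x_1,x_2,\dots$ such that $N(x_ix_j)$ hardly depends on $j>i$. Codegree above $n/2$ then produces too many almost disjoint dense graphs. For the other two theorems, we pair up vertices with similar links and study a variant of the pair digraph used by Wang~\cite{Wang}. The constant $3/7$ comes from an inequality for oriented graphs. To apply it we must show that the pair digraph has few $2$-cycles, which for Theorem~\ref{thm:paley} we achieve by pairing vertices at many different scales.

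Section~\ref{sec:aux} contains the tools on set systems and oriented graphs, and Section~\ref{sec:pairs} treats pair digraphs. The three theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:conclusion} lists some open problems.

\section{Auxiliary results on set systems and digraphs}\label{sec:aux}

We use two standard facts. The first follows from Haussler's packing theorem~\cite{Haussler}. The second is the $\varepsilon$-net theorem of Haussler and Welzl~\cite{HW}, applied to symmetric differences.

\begin{lemma}\label{lem:vc}
There is an absolute constant $C\ge1$ with the following property. Let $k\ge1$ and $0<\theta<1$, and let $\mathcal F$ be a family of subsets of an $n$-set with VC-dimension at most $k$.
\begin{enumerate}
\item[\upshape(i)] The family $\mathcal F$ can be split into at most $(C/\theta)^k$ classes so that $|F\sd F'|\le\theta n$ whenever $F,F'$ lie in the same class.
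\item[\upshape(ii)] For some $t$ depending only on $k$ and $\theta$, a sample of $t$ independent uniform points has probability at least $1-\theta$ of meeting every set $F\sd F'$ of size at least $\theta n$ with $F,F'\in\mathcal F$.
\end{enumerate}
\end{lemma}

An \emph{oriented graph} is a digraph with no loops and no $2$-cycles. Let $D$ be an oriented graph on a finite probability space $(\Omega,\mu)$, and write $d^+(u)$ and $d^-(u)$ for the measures of the out- and in-neighbourhoods of $u$. The \emph{density} of $D$ is $d=\E\, d^+=\E\, d^-$.

A triple in $\Omega^3$ induces an oriented graph on its three positions, equal entries being non-adjacent. The triple is \emph{forked} if some position has outdegree two, and \emph{open} if it has an arc and is not forked. It is \emph{exceptional} if its arcs form either a single arc or a directed path of length two.

\begin{lemma}\label{lem:oriented}
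Let $w:\Omega^3\to\{0,1\}$ be symmetric, and suppose that $\E_t\,w(u,v,t)\ge\gamma$ for every arc $u\to v$. Then, for a triple chosen according to $\mu^3$,
\begin{multline}\label{eq:oriented}
3d(2\gamma+5d-3)+\tfrac32\bigl(\Var d^++\Var d^-\bigr)+\tfrac12\Pr[\text{exceptional}]\\
+\Pr[\text{open},\,w=0]\le 3\Pr[\text{forked},\,w=1].
\end{multline}
\end{lemma}

\begin{proof}
For a triple, let $a$ count its arcs, $p$ its directed paths of length two, $f$ its positions of outdegree two, and $r$ its positions of indegree two. Put $\Phi=\frac32a-3f-\frac12p-r$. The seven possible configurations are as follows.
\[
\begin{array}{l|cccc|c}
&a&f&p&r&\Phi\\ \hline
\text{no arcs}&0&0&0&0&0\\
\text{one arc}&1&0&0&0&3/2\\
\text{two arcs with a common tail}&2&1&0&0&0\\
\text{two arcs with a common head}&2&0&0&1&2\\
\text{directed path}&2&0&1&0&5/2\\
\text{transitive triangle}&3&1&1&1&0\\
\text{cyclic triangle}&3&0&3&0&3
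\end{array}
\]
In every case, $\Phi=a\mathbf 1_{\rm open}+\frac12\mathbf 1_{\rm exceptional}$.

We have $\E a=6d$, $\E f=3\E(d^+)^2$, $\E p=6\E\, d^+d^-$ and $\E r=3\E(d^-)^2$. Writing $d^\pm=d+s_\pm$, we obtain
\begin{align*}
\E\Phi&=9d-15d^2-3\E\bigl(3s_+^2+s_+s_-+s_-^2\bigr)\\
&\le 9d-15d^2-\tfrac32\bigl(\Var d^++\Var d^-\bigr).
\end{align*}
On the other hand, the hypothesis on $w$ and the bound $a\le3$ give
\[
6\gamma d\le\E(aw)\le \E(a\mathbf 1_{\rm open})-\Pr[\text{open},\,w=0]+3\Pr[\text{forked},\,w=1].
\]
Substituting $\E(a\mathbf 1_{\rm open})=\E\Phi-\frac12\Pr[\text{exceptional}]$ yields~\eqref{eq:oriented}.
\end{proof}

\section{Two-cycles in pair digraphs}\label{sec:pairs}

Throughout this section, $H$ is a tetrahedron-free $3$-graph on an $n$-set $V$. Let $h(x,y,z)$ be $1$ if $\{x,y,z\}$ is an edge, and $0$ otherwise; in particular, $h$ vanishes when two arguments coincide. Thus
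\begin{equation}\label{eq:free}
h(x,x',y)\,h(x,x',z)\,h(x,y,z)\,h(x',y,z)=0
\qquad(x,x',y,z\in V).
\end{equation}

A \emph{pairing} is a probability measure $\nu$ on $V^2$ that is symmetric under swapping the coordinates and has uniform marginals. For independent samples $(x,x')$, $(y,y')$ and $(z,z')$ from $\nu$, define
\begin{align*}
\eta(\nu)&=\Pr[h(x,y,z)\ne h(x',y,z)],\\
g(\nu)&=\Pr[h(x,x',y)=h(y,y',x)=1],\\
\lambda(\nu)&=\Pr[x=x'].
\end{align*}
By symmetry,
\begin{equation}\label{eq:cut}
\Pr[h(x,y,z)=1,\ h(x',y,z)=0]=\eta(\nu)/2.
\end{equation}
The \emph{pair digraph} has vertex set $V^2$, and an arc $(x,x')\to(y,y')$ whenever $y\in N(xx')$. It has no loops, and $g(\nu)$ is the probability that two samples form a $2$-cycle. Delete one arc from each $2$-cycle and call the resulting oriented graph $D$. Let $w$ be the function on triples of pairs obtained by applying $h$ to the first coordinates.

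\begin{lemma}\label{lem:pair}
Suppose that $\delta_2(H)\ge\gamma n$ with $\gamma\ge0$, and let $\nu$ be a pairing. Then $D$ and $w$ satisfy the hypothesis of Lemma~\ref{lem:oriented} on $(V^2,\nu)$, and
\[
d\ge\gamma(1-\lambda(\nu))-\tfrac12g(\nu),
\qquad
\Pr[\text{forked},\,w=1]\le\tfrac32\eta(\nu).
\]
In particular, $d(2\gamma+5d-3)\le\frac32\eta(\nu)$.
\end{lemma}

\begin{proof}
If $(x,x')\to(y,y')$, then $x\ne y$, so $|N(xy)|\ge\gamma n$. This is the required hypothesis. In the pair digraph, every pair with $x\ne x'$ has an out-neighbourhood of measure at least $\gamma$, and the deleted arcs have total measure $g(\nu)/2$. This gives the bound on $d$.

Suppose that $(x,x')$ sends arcs to both $(y,y')$ and $(z,z')$, and that $h(x,y,z)=1$. Then $h(x',y,z)=0$ by~\eqref{eq:free}, so this happens with probability at most $\eta(\nu)/2$ by~\eqref{eq:cut}. Summing over the three positions gives the second bound. The last assertion follows from~\eqref{eq:oriented}.
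\end{proof}

We now look for a pairing for which $\eta$, $g$ and $\lambda$ are all small. A partition $\cP$ of $V$ defines a pairing $\nu_\cP$: choose $x$ uniformly from $V$, and then $x'$ uniformly from the part of $x$. We abbreviate $\eta(\nu_\cP)$ to $\eta(\cP)$. This is twice the expected conditional variance of $h(x,y,z)$ given $y$, $z$ and the part of $x$, so it cannot increase when $\cP$ is refined. Also $\lambda(\nu_\cP)=|\cP|/n$.

The next lemma is a form of the homogeneous partition theorem of Chernikov and Towsner~\cite{CT} and Terry and Wolf~\cite{TW}. We include a short proof, similar in spirit to that of Gishboliner, Shapira and Wigderson~\cite{GSW}.

\begin{lemma}\label{lem:partition}
For all $k\ge1$ and $\varepsilon\in(0,1)$ there is $K$ such that, if all links of $H$ have VC-dimension at most $k$, then some partition $\cP$ has $|\cP|\le K$ and $\eta(\cP)\le\varepsilon$.
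\end{lemma}

\begin{proof}
Put $\theta=\varepsilon/3$ and take $t$ from Lemma~\ref{lem:vc}(ii). By averaging, there is a set $Y$ of at most $t$ vertices such that all but $\theta n$ vertices $z$ are \emph{good}, meaning that $Y$ meets every set $N(xz)\sd N(x'z)$ of size at least $\theta n$.

For each $y\in Y$, partition the vertices $x$ according to the class of $N(xy)$ given by Lemma~\ref{lem:vc}(i) with parameter $\theta/t$. Let $\cP$ be the common refinement, which has at most $(Ct/\theta)^{kt}$ parts.

Let $x,x'$ lie in the same part. All but $\theta n$ vertices $z$ satisfy $h(x,y,z)=h(x',y,z)$ for every $y\in Y$. If such a vertex $z$ is good, then $|N(xz)\sd N(x'z)|<\theta n$. Hence $\eta(\cP)\le3\theta$.
\end{proof}

A single partition does not control $g$, because the triples with two vertices in one part form only a small fraction of all triples. We therefore mix many nested partitions. The use of energy increments to compare consecutive partitions is familiar from the strong regularity lemma of Alon, Fischer, Krivelevich and Szegedy~\cite{AFKS}.

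\begin{lemma}\label{lem:scales}
For all $k\ge1$ and $\xi>0$, the following holds for large $n$. If all links of $H$ have VC-dimension at most $k$, then there is a pairing $\nu$ with $\eta(\nu),g(\nu),\lambda(\nu)\le\xi$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ small and $M$ large in terms of $\xi$. By Lemma~\ref{lem:partition} and common refinement, there are partitions $\cP_1,\dots,\cP_{M+1}$, each refining the previous one, with
\[
\eta(\cP_1)\le\varepsilon,\qquad \eta(\cP_{i+1})\le\varepsilon^2/|\cP_i|\quad(1\le i\le M),
\]
and with sizes bounded in terms of $k,\varepsilon,M$. Write $\nu_i=\nu_{\cP_i}$, and let $\nu$ be the average of $\nu_1,\dots,\nu_M$. Then $\eta(\nu)\le\varepsilon$, and $\lambda(\nu)\le\xi$ for large $n$. It remains to bound $g(\nu)$.

The density of $\nu_i$ with respect to the uniform measure on $V^2$ has mean square $|\cP_i|$. By the Cauchy--Schwarz inequality, every $F:V^2\to[0,1]$ therefore satisfies
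\begin{equation}\label{eq:transfer}
\E_{\nu_i}F\le\bigl(|\cP_i|\cdot\E_{\rm unif}F\bigr)^{1/2}.
\end{equation}

Fix $1\le i<j\le M$. Sample $(x,x')$ from $\nu_i$ and, independently, $(y,y')$ from $\nu_j$. Put $\phi(v)=h(v,y,y')$, and let $\phi_\ell(v)$ be the average of $\phi$ over the part of $\cP_\ell$ containing $v$. Define
\[
g_{ij}=\E\bigl[h(x,x',y)\phi(x)\bigr],\qquad
\Delta_{ij}=\E\,|\phi_{i+1}(x)-\phi_i(x)|.
\]

\medskip
\noindent\textbf{Claim.} We have $g_{ij}\le2\varepsilon+(3\varepsilon+2\Delta_{ij})^{1/2}$.

\noindent\emph{Proof of the Claim.}
Apply~\eqref{eq:transfer} to $F(x,x')=\Pr_{y,y'}[h(x,x',y)\ne h(x,x',y')]$, whose uniform mean is $\eta(\cP_j)\le\varepsilon^2/|\cP_i|$. This shows that $h(x,x',y)=h(x,x',y')$ with probability at least $1-\varepsilon$. Since $H$ is tetrahedron-free, it follows that
\begin{equation}\label{eq:three}
\E\bigl[h(x,x',y)\phi(x)\phi(x')\bigr]\le\varepsilon.
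\end{equation}

Next, choose $u$ and $u'$ independently and uniformly from the parts of $\cP_{i+1}$ containing $x$ and $x'$, respectively. Both $(u,x')$ and $(u,u')$ have distribution $\nu_i$. By~\eqref{eq:transfer}, replacing $x$ by $u$ changes $h(x,x',y)$ with probability at most $(|\cP_i|\,\eta(\cP_{i+1}))^{1/2}\le\varepsilon$. The same bound holds when we then replace $x'$ by $u'$. Thus $h(x,x',y)$ differs from $\tilde h=h(u,u',y)$ with probability at most $2\varepsilon$.

Given $u,u',y,y'$, the vertices $x$ and $x'$ are independent and uniform in the parts of $\cP_{i+1}$ containing $u$ and $u'$. Together with~\eqref{eq:three}, this gives
\[
g_{ij}\le2\varepsilon+\E\bigl[\tilde h\,\phi_{i+1}(u)\bigr],
\qquad
\E\bigl[\tilde h\,\phi_{i+1}(u)\phi_{i+1}(u')\bigr]\le3\varepsilon.
\]
As $\phi_i(u)=\phi_i(u')$, we have $\E|\phi_{i+1}(u)-\phi_{i+1}(u')|\le2\Delta_{ij}$. Hence
\[
\bigl(\E[\tilde h\,\phi_{i+1}(u)]\bigr)^2\le\E\bigl[\tilde h\,\phi_{i+1}(u)^2\bigr]\le3\varepsilon+2\Delta_{ij},
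\]
and the claim follows.\hfill$\diamond$

\medskip
For fixed $y,y'$, the functions $\phi_{i+1}-\phi_i$ are pairwise orthogonal, and their squared norms sum to at most one. So for every $j$ we have $\sum_{i<j}\Delta_{ij}^2\le1$, and hence $\sum_{i<j}\Delta_{ij}\le\sqrt M$. Two samples from $\nu$ come from the same $\nu_i$ with probability $1/M$, and forming a $2$-cycle is a symmetric relation. By the claim and concavity of the square root,
\[
g(\nu)\le\frac1M+\frac2{M^2}\sum_{1\le i<j\le M}g_{ij}
\le\frac1M+2\varepsilon+\Bigl(3\varepsilon+\frac4{\sqrt M}\Bigr)^{1/2}\le\xi.\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

We begin with the threshold $1/2$, for which only Lemma~\ref{lem:vc}(i) is needed.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
We may assume that $\varepsilon<1/2$. Put
\[
t=\lceil4/\varepsilon\rceil,\qquad \theta=t^{-2},\qquad c=\frac1{2t\log(2C/\theta)},
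\]
and let $k=\lfloor c\log n\rfloor$ and $K=\lfloor(C/\theta)^k\rfloor$. For large $n$ we have $k\ge1$ and $(K+1)^t\le\sqrt n$.

Suppose that $H$ satisfies the hypotheses and is tetrahedron-free. Fix an ordering witnessing that its VC-degeneracy is at most $k$, and let $A_0$ consist of the first $\lceil\sqrt n\,\rceil$ vertices. For $x,x'\in A_0$, write $N'(xx')=N(xx')\setminus A_0$. For each $x\in A_0$, the sets $N'(xx')$ with $x'\in A_0$ later than $x$ form a family of VC-dimension at most $k$.

We choose sets $A_0\supset A_1\supset\dots\supset A_t$ with $|A_i|\ge(K+1)^{t-i}$. Given $A_{i-1}$, let $x_i$ be its first vertex. By Lemma~\ref{lem:vc}(i), there is a set $A_i\subseteq A_{i-1}\setminus\{x_i\}$ with
\[
|A_i|\ge\frac{|A_{i-1}|-1}{K}\ge(K+1)^{t-i}
\]
such that any two of the sets $N'(x_ix')$ with $x'\in A_i$ differ in at most $\theta n$ vertices. Let $S_i$ be one of these sets. Then $|S_i|\ge n/2$ for large $n$, and
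\begin{equation}\label{eq:cluster}
|S_i\setminus N(x_ix_j)|\le\theta n\qquad(1\le i<j\le t).
\end{equation}

Let $E_i$ be the set of ordered pairs $(y,z)\in S_i^2$ with $x_iyz\in E(H)$. Every $y\in S_i$ satisfies
\[
|N(x_iy)\cap S_i|\ge(1/2+\varepsilon)n+n/2-n=\varepsilon n,
\]
so $|E_i|\ge\varepsilon n^2/2$. If $i<j$ and $(y,z)\in E_i\cap E_j$, then $y$ or $z$ lies outside $N(x_ix_j)$, as otherwise $x_i,x_j,y,z$ would span a tetrahedron. By~\eqref{eq:cluster}, this gives $|E_i\cap E_j|\le2\theta n^2$. Therefore
\[
n^2\ge|E_1\cup\dots\cup E_t|\ge\frac{t\varepsilon n^2}2-t(t-1)\theta n^2>n^2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paley}]
We first check the construction. Three vertices of one part of $B_n$ do not form an edge. Two vertices from each of two parts do not span a tetrahedron, because a tournament has no $2$-cycle. If two vertices of $V_i$, one of $V_j$ and one of $V_\ell$ spanned a tetrahedron, then $i\to j$ and $i\to\ell$, so the triangle $ij\ell$ would not be cyclic. Finally, every tournament on four vertices has a transitive triangle. Hence $B_n$ is tetrahedron-free.

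In the Paley tournament, every vertex has outdegree three and every arc lies in two cyclic triangles. So each set $N(xy)$ with $x\ne y$ is a union of three parts with at most one vertex removed, and $\delta_2(B_n)\ge3\lfloor n/7\rfloor-1$. For fixed $x$ and an $s$-set $S$, the trace $S\cap N(xy)$ depends only on the part of $y$ unless $y\in S\cup\{x\}$. There are thus at most $s+8$ traces, and every link has VC-dimension at most three.

\medskip
Now let $H$ run through any sequence of tetrahedron-free $3$-graphs with $n\to\infty$, with all links of VC-dimension at most $k$, and with $\gamma:=\delta_2(H)/n\ge3/7-o(1)$. Lemma~\ref{lem:scales} gives pairings $\nu$ for which $\eta(\nu)$, $g(\nu)$ and $\lambda(\nu)$ are $o(1)$. By Lemma~\ref{lem:pair},
\[
d\ge\gamma-o(1),\qquad d(2\gamma+5d-3)\le o(1).
\]
Consequently both $\gamma$ and $d$ are $3/7+o(1)$. This proves the first assertion.

It also shows that every term in~\eqref{eq:oriented} is $o(1)$. Thus $d^+$ and $d^-$ equal $3/7+o(1)$ outside a set of measure $o(1)$, and exceptional triples have measure $o(1)$. Apart from triples of measure $o(1)$, we have $w=1$ on open triples and $w=0$ on forked triples.

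\medskip
\noindent\textbf{Claim.} There are a tournament $T$ on seven vertices, with all outdegrees three, and a partition of $V^2$ into seven sets of measure $1/7+o(1)$, such that $D$ agrees with the corresponding blow-up of $T$ outside a set of pairs of measure $o(1)$.

\noindent\emph{Proof of the Claim.}
Sample $u_1,\dots,u_7$ independently from $\nu$, and let $C_i$ be the set of elements not adjacent to $u_i$ in $D$. By Markov's inequality, the following hold with probability $1-o(1)$, for all $i\ne j$:
\begin{enumerate}
\item[(a)] $d^\pm(u_i)=3/7+o(1)$, and so $\nu(C_i)=1/7+o(1)$;
\item[(b)] the pairs $(v,t)$ with $(u_i,v,t)$ exceptional have measure $o(1)$;
\item[(c)] the elements $t$ with $(u_i,u_j,t)$ exceptional have measure $o(1)$.
\end{enumerate}
The $u_i$ are pairwise adjacent with probability at least $\prod_{j=1}^6(1-j/7)-o(1)$. Fix a choice for which all of this holds, and let $T$ be the tournament on $u_1,\dots,u_7$.

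If $u$ and $v$ are non-adjacent and $(u,v,t)$ is not exceptional, then $t$ is related to $u$ and to $v$ in the same way. By~(c), almost every $t\in C_j$ is therefore related to $u_i$ as $u_j$ is. In particular $\nu(C_i\cap C_j)=o(1)$, and by~(a) the tournament $T$ has all outdegrees three. By~(b), for almost all $v\in C_i$ and almost all $t$, the element $t$ is related to $v$ as it is to $u_i$. Adjusting the sets $C_i$ by measure $o(1)$ gives the required partition.\hfill$\diamond$

\medskip
We identify the vertices of $T$ with $1,\dots,7$ and denote the partition again by $C_1,\dots,C_7$. On triples that meet at least two of these sets, $w$ is now determined up to measure $o(1)$. It equals $1$ when two entries lie in $C_i$ and one in $C_j$ with $i\to j$, or when the three sets form a cyclic triangle of $T$. It equals $0$ otherwise.

The triples inside a set $C_i$ with $w=1$ also have measure $o(1)$. Otherwise, such a triple together with a typical element of some $C_j$ with $i\to j$ would give a tetrahedron.

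Suppose that an arc of $T$ lies in exactly $q$ cyclic triangles. Averaging the codegree condition over the corresponding pairs gives $(1+q)/7\ge3/7-o(1)$, so $q\ge2$. As $T$ has $21$ arcs and $\binom73-7\binom32=14$ cyclic triangles, every arc lies in exactly two. So $T$ is doubly regular, and it is well known that the Paley tournament is the only doubly regular tournament on seven vertices.

Finally, for each $x\in V$ independently, sample $x'$ from the conditional distribution given by $\nu$, and place $x$ in part $i$ if $(x,x')\in C_i$. With high probability all parts have size $(1/7+o(1))n$. In expectation, $H$ differs on $o(n^3)$ triples from the $3$-graph defined on these parts by the rule for $B_n$. Fixing a suitable outcome and moving $o(n)$ vertices completes the proof.
\end{proof}

For the last theorem, the pairing is given to us, and we bound the measure of $2$-cycles using the codegree condition.

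\begin{proof}[Proof of Theorem~\ref{thm:near}]
Suppose that $H$ is tetrahedron-free. Choose $x\in V$ uniformly, and take $(x,\pi(x))$ or $(\pi(x),x)$ with equal probability. This defines a pairing $\nu$ with $\lambda(\nu)=0$ and
\[
\eta:=\eta(\nu)=\frac2{n^3}\sum_{x\in V}|L(x)\sd L(\pi(x))|\le\frac1{40}.
\]
Let $P=(x,x')$, $(y,y')$ and $(z,z')$ be independent samples from $\nu$. Write $N=N(xx')$, and put
\[
a(P)=|N|/n\ge\tfrac12,\qquad s(P)=\Pr[z\notin N,\ z'\in N\mid P].
\]
If $P$ and $(y,y')$ form a $2$-cycle of the pair digraph, then $y'\notin N(xx')$ or $x'\notin N(yy')$. By the symmetry of $\nu$, this gives $g(\nu)\le2\E s$.

To bound $\E s$, consider the event that $y\in N$ and $h(x,y,z)=1$. By the codegree condition, it has probability at least $\frac12\E a$. We split it into three cases.
\begin{itemize}
\item If $z,z'\notin N$, the contribution is at most $\E[a(1-a-s)]$.
\item If $z\in N$, then $h(x',y,z)=0$ by~\eqref{eq:free}. This contributes at most $\eta/2$ by~\eqref{eq:cut}.
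\item If $z\notin N$ and $z'\in N$, then by~\eqref{eq:free} either $h(x,y,z')=0$, or $h(x,y,z')=1$ and $h(x',y,z')=0$. By~\eqref{eq:cut}, each alternative contributes at most $\eta/2$.
\end{itemize}
Hence
\[
\tfrac12\E s\le\E(as)\le\E\bigl[a(\tfrac12-a)\bigr]+\tfrac32\eta\le\tfrac32\eta,
\]
and so $g(\nu)\le6\eta$. Lemma~\ref{lem:pair} with $\gamma=1/2$ now gives $d\ge1/2-3\eta\ge17/40$ and
\[
\frac{17}{320}\le d(5d-2)\le\frac32\eta\le\frac{12}{320},
\]
a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The proof of Theorem~\ref{thm:half} uses only the first $\lceil\sqrt n\,\rceil$ vertices of the ordering. So a counterexample to the Czygrinow--Nagle conjecture would have an induced subhypergraph on all but $O(\sqrt n)$ vertices in which every link has VC-dimension $\Omega(\log n)$. By Theorem~\ref{thm:near}, it would also be far from every blow-up. Our methods do not exclude such $3$-graphs. The obstacle is that $N(xx')$ may depend substantially on both $x$ and $x'$ for all relevant pairs, in which case~\eqref{eq:cluster} is unavailable.

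Theorem~\ref{thm:paley} identifies the extremal $3$-graph at the threshold $3/7$. We have no such result at the threshold $1/2$.

\begin{problem}
Describe the tetrahedron-free $n$-vertex $3$-graphs of bounded VC-degeneracy with minimum codegree $(1/2-o(1))n$.
\end{problem}

In Lemma~\ref{lem:scales} we needed good partitions at many scales, whereas Theorem~\ref{thm:near} uses a single pairing. We do not know whether a single pairing already forces the sharp constant.

\begin{problem}
Let $H$ be a tetrahedron-free $n$-vertex $3$-graph that differs from a blow-up in $o(n^3)$ triples, the number of classes being allowed to grow with $n$. Must $\delta_2(H)\le(3/7+o(1))n$?
\end{problem}

\end{document}
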